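\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RS}{\mathfrak R}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A scalar proof of the strong asymptotics of Hermite--Pad\'e approximants for two pairs of branch points (case of genus $0$)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aptekarev, Kuijlaars and Van Assche found the strong asymptotics of the diagonal type II Hermite--Pad\'e approximants to two functions with two branch points each, in five geometrical cases of genus zero. Their proof is a steepest descent analysis of a $3\times3$ Riemann--Hilbert problem. We give a short proof that uses no matrix problem and treats the five cases together. The denominator and the two functions of the second kind, divided by their expected leading terms, form one function on the Riemann surface. Locally this function differs from a holomorphic one by $O(1/n)$ times its own maximum, in the mean. A quantitative Liouville theorem then shows that it is almost constant. This gives normality and the error $O(1/n)$ for all endpoint exponents greater than $-1$.
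\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The approximants and the statement of the problem}

Let $f_1,f_2$ be holomorphic at infinity, and let $f_j$ have the branch points $a_j,b_j$. The diagonal \emph{Hermite--Pad\'e approximants} $Q_n^{(j)}/P_n$ are given by polynomials with $P_n\not\equiv0$, $\deg P_n\le 2n$ and
\begin{equation}\label{HP}
R_n^{(j)}:=f_jP_n-Q_n^{(j)}=O(z^{-n-1}),\qquad z\to\infty,\quad j=1,2.
\end{equation}
These are $2n$ homogeneous linear conditions on $2n+1$ coefficients, so a solution exists. The index $(n,n)$ is \emph{normal} if every solution $P_n$ has degree $2n$. In that case $P_n$ is unique up to a constant factor. The problem is to prove normality for large $n$ and to find the strong asymptotics of $P_n$, $R_n^{(1)}$ and $R_n^{(2)}$.

\subsection{Short survey of earlier results}

Strong asymptotics for Jacobi-type weights on two adjacent intervals go back to Kalyagin \cite{Ka}, and for real Angelesco systems to Aptekarev \cite{Ap}. Nuttall \cite{Nu84} conjectured that in the complex case the leading terms solve a boundary value problem on a Riemann surface. Aptekarev, Kuijlaars and Van Assche \cite{AKV} proved this for five configurations of genus zero. They apply the Deift--Zhou method \cite{DZ} to the matrix Riemann--Hilbert problem of \cite{VGK}. The proof consists of four transformations, with global and local lenses, an outer parametrix, matched Bessel and Airy parametrices \cite{KMVV,DKMVZ}, and the theory of problems with small jumps. It is written out for one case and sketched for the other four. Later work on related systems \cite{Ya,AVY,KLS} follows the same scheme, and we know of no other proof of the theorem of \cite{AKV}.

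Several earlier methods are close to ours. Nuttall \cite{Nu90} studied Pad\'e polynomials through a scalar singular integral equation; see also \cite{AV}. Claeys and Wang \cite{CW} and Wang and Zhang \cite{WZ} worked with vector problems in place of matrix ones. In \cite{WZ} the local model serves to remove the jumps, which is also its role here. Piorkowski \cite{Pi} showed that local parametrices can be avoided if an a priori bound for the solution is known, and he obtained such a bound for positive weights. For complex weights we have no bound in advance, and we derive it together with the asymptotics.

\subsection{Objectives, tools and structure of the paper}

Our purpose is a simpler proof of the main result of \cite{AKV}, the two theorems of its Section~2.7. We take any solution of \eqref{HP}, form from it a scalar function $u$ on the Riemann surface, and let $M$ be the maximum of $|u|$ away from the branch points. There are three steps.
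\begin{enumerate}
\item Near an ordinary point, analytic continuation gives a holomorphic function within $O(M/n)$ of $u$ in $L^1$.
\item Near a branch point, two Wronskians give such a function.
\item Since the surface is a sphere, these functions are all within $O(M/n)$ of the leading coefficient of $P_n$. This bounds $M$ and proves the theorem.
\end{enumerate}
The polynomial exists by linear algebra, so no boundary value problem has to be solved for finite $n$. We need no lens contours, no singular integral operators, and no matrices to be matched or inverted.

We take from \cite{AKV} the definitions needed to state the theorem, and the idea of using the combination $R_n^{(1)}-(w_1/w_2)R_n^{(2)}$, which underlies the global lens there. The inequalities between the branches and the existence of the Szeg\H o function are proved below. Our Wronskians correspond to the product of one row of the matrix solution with an inverse parametrix of \cite{KMVV,DKMVZ}, and the gluing in step 3 is the classical $\bar\partial$ solution of the Cousin problem. Apart from basic function theory, we quote only the formulas \eqref{conn} and \eqref{asy} for Bessel and Airy functions.

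Section~\ref{s2} contains the definitions and statements. Section~\ref{s3} proves the two preliminary propositions, and Section~\ref{s4} proves the theorem.

\section{Definitions and statements of the results}\label{s2}

\subsection{Class of functions}

Put $A=\{a_1,b_1,a_2,b_2\}$. We consider
\[
f_j(z)=\frac1{2\pi i}\int_{\Delta_j}\frac{w_j(\xi)\,d\xi}{\xi-z},\qquad
w_j(\xi)=q_j(\xi)(a_j-\xi)^{\alpha_j}(\xi-b_j)^{\beta_j},\qquad \alpha_j,\beta_j>-1,
\]
where $\Delta_j$ is a piecewise smooth arc from $a_j$ to $b_j$. The arcs, and a possibly empty domain $G$, are specified in the next subsection. The function $q_j$ is holomorphic and zero-free near $\Delta_j\cup\overline G$. If $b_1=b_2$, we assume $\beta_1=\beta_2$. Consequently the ratio
\[
m:=w_1/w_2
\]
continues from the common part of the arcs to a holomorphic, zero-free function near $\overline G$. We also put $w_0:=1$. The subscripts $+$ and $-$ denote boundary values from the left and from the right. By the Sokhotski--Plemelj formula,
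\begin{equation}\label{Rjump}
R^{(j)}_{n+}-R^{(j)}_{n-}=w_jP_n\quad\text{on }\Delta_j,
\end{equation}
and $R_n^{(j)}=o(|z-e|^{-1})$ at an endpoint $e$.

\subsection{Geometry of the problem}

We recall the five configurations of \cite[Sections 2.2--2.4]{AKV}, which are the hypotheses of the theorem. As in that paper, critical configurations are left aside.

The surface $\RS$ is a three-sheeted cover of $\Cb$ of genus zero. It has four simple branch points: $a_1,a_2,b_2$, and either $b_1$ or a finite point $b^*\notin A$. We write $B$ for the union of $A$ and the set of branch points. Let $\Phi$ be the rational function on $\RS$ with a double zero at $\infty^{(0)}$ and simple poles at $\infty^{(1)},\infty^{(2)}$, normalized by $\Phi\sim z^{-2}$ at $\infty^{(0)}$.

Near a ramification point, let $\tilde t$ be the second point with the same projection as $t$, and put
\begin{equation}\label{phi}
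\phi(t)=\tfrac12\log\bigl(\Phi(\tilde t)/\Phi(t)\bigr).
\end{equation}
At ramification points over $A$ this function has a simple zero, and over $b^*$ it has a triple zero. In terms of the cubic equation for $h=d\log\Phi/dz$, which defines $\RS$ in \cite{AKV}, this says that $h$ has simple poles at the former points and that the discriminant has a simple zero at $b^*$.

A \emph{trajectory} is an analytic arc along which the ratio of two branches of $\Phi$ has modulus one and nonzero derivative. It may end at a branch point. A \emph{junction} is a point, other than a branch point, where three trajectories, one for each pair of branches, cross one another.

The sheets $\RS_k\ni\infty^{(k)}$ carry the branches $\Phi_k$, $k=0,1,2$. The sheets $\RS_j$ and $\RS_k$ are glued crosswise along a cut $\delta_{j,k}$, where
\[
(j,k)=(1,0),\ (2,0),\ (1,2).
\]
Each cut consists of trajectories of the two branches glued along it. In all cases $\delta_{2,0}=\Delta_2$, and $\gamma:=\delta_{1,0}\cup\delta_{1,2}$ is a single trajectory from $a_1$ to $b_1$ or $b^*$. We put $\Omega=\{|\Phi_1|<|\Phi_0|\}$. Arcs contain their endpoints, and sets not mentioned in a case are empty.

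\begin{description}
\item[Case I.] The arcs $\Delta_1=\delta_{1,0}$ and $\Delta_2$ are disjoint trajectories.

\item[Case III.] The trajectory $\gamma=\delta_{1,0}$ ends at $b^*$ and is disjoint from the trajectory $\Delta_2$. We have $b_1\in\Omega$ and $\Delta_1=\gamma\cup\delta^*$. Here $\delta^*$ is an arc from $b^*$ to $b_1$ whose interior lies in $\Omega\setminus A$.

\item[Case V.] The arcs $\gamma$ and $\Delta_2$ are as in case III, and $b_1=b_2=b$ lies in a Jordan domain $G$ with $\overline G\cap\gamma=\emptyset$. The boundary $E_1$ of $G$ is a trajectory of $\Phi_1,\Phi_2$ that starts and ends at a junction $c$, its only point on $\Delta_2$. The part of $\Delta_2$ from $c$ to $b$ is $\Delta_{1,2}$, and $\Delta_1=\gamma\cup\delta^*\cup\Delta_{1,2}$. Here $\delta^*$ is an arc from $b^*$ to $c$ whose interior lies in $\Omega\setminus(\overline G\cup A)$.

\item[Cases II and IV.] There are two trajectories $\gamma=\widetilde\Delta_1\cup E_2$ and $\widetilde\Delta_2\cup E_1$, starting at $a_1$ and $a_2$; see Figure~\ref{fig}. The arcs $E_1,E_2$ bound a Jordan domain $G$, and the legs $\widetilde\Delta_j$ lie outside $G$. A third trajectory $\Delta_{1,2}$ runs inside $G$, and
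\[
\Delta_j=\widetilde\Delta_j\cup\Delta_{1,2},\qquad \delta_{1,0}=\widetilde\Delta_1,\qquad \delta_{1,2}=E_2 .
\]
In case II the first two trajectories end at $b_1,b_2$ and cross at two junctions $c_1,c_2$. These are the endpoints of $E_1$, $E_2$ and $\Delta_{1,2}$. In case IV they both end at $b^*$ and cross at one junction $c$. Then $E_1,E_2$ join $c$ to $b^*$, and $\Delta_{1,2}$ joins $c$ to $b_1=b_2=b\in G$.
\end{description}

In case II we have interchanged the indices $1$ and $2$ of \cite{AKV}, so that it has the same form as case IV. Let $Z$ be the set of the junctions $c_1,c_2$ or $c$ in these two cases, and let $Z=\emptyset$ otherwise. Going around a point of $Z$, one sees from the gluing that $E_1$ is a trajectory of $\Phi_1,\Phi_2$. Thus in all cases $|\Phi_1|=|\Phi_2|$ on $\partial G$.

We orient $\gamma$ like $\Delta_1$. If necessary we reverse both $\Delta_j$ and change the signs of both $w_j$, so that $G$ lies on the $-$ side of $E_2$.

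\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,font=\small]
\begin{scope}
\draw[domain=-1.3:1.3,smooth] plot ({-0.6+0.9375*\x*\x},{\x});
\draw[domain=-1.3:1.3,smooth] plot ({0.6-0.9375*\x*\x},{\x});
\draw[thick] (0,-0.8)--(0,0.8);
\node at (1.2,-1.35){$a_1$};\node at (1.2,1.35){$b_1$};
\node at (-1.2,-1.35){$a_2$};\node at (-1.2,1.35){$b_2$};
\node at (0,-1.05){$c_1$};\node at (0,1.05){$c_2$};
\node at (-0.85,0){$E_2$};\node at (0.85,0){$E_1$};
\node at (0,-1.75){case II};
\end{scope}
\begin{scope}[xshift=3.5cm]
\draw[domain=-1.3:0.8,smooth] plot ({-0.6+0.9375*\x*\x},{\x});
\draw[domain=-1.3:0.8,smooth] plot ({0.6-0.9375*\x*\x},{\x});
\draw[thick] (0,-0.8)--(0,0);
\node at (1.2,-1.35){$a_1$};\node at (-1.2,-1.35){$a_2$};
\node at (0,-1.05){$c$};\node at (0,1.05){$b^*$};\node at (0,0.2){$b$};
\node at (-0.85,0){$E_2$};\node at (0.85,0){$E_1$};
\node at (0,-1.75){case IV};
\end{scope}
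\begin{scope}[xshift=7.3cm]
\draw[->] (-45:1.2)--(135:1.2);
\draw[->] (225:1.2)--(45:1.2);
\draw[->,thick] (0,0)--(90:1.2);
\node at (-45:1.5){$\widetilde\Delta_1$};\node at (225:1.5){$\widetilde\Delta_2$};
\node at (135:1.45){$E_2$};\node at (45:1.45){$E_1$};\node at (90:1.4){$\Delta_{1,2}$};
\node at (270:0.7){1};\node at (180:0.7){2};\node at (112:0.8){3};
\node at (68:0.8){4};\node at (0:0.7){5};
\node at (0,-1.75){a point of $Z$};
\end{scope}
\end{tikzpicture}
\caption{Cases II and IV, and the five sectors at a point of $Z$. Where $\Delta_1$ and $\Delta_2$ separate instead of merging, reflect the last picture and reverse its arrows.}\label{fig}
\end{figure}

\begin{proposition}\label{geo}
\
\begin{enumerate}
\item[(a)] Near an interior point of $\delta_{j,k}\setminus Z$ we have $|\Phi_k|<|\Phi_j|$ on both sides of the cut.
\item[(b)] We have $|\Phi_2|<|\Phi_1|$ in $G$. The opposite inequality holds outside $\overline G$ near the interior points of $E_1$.
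\item[(c)] Near a point of $Z$, $|\Phi_0|$ is the smallest of the three moduli.
\item[(d)] In case V, near $c$, we have $|\Phi_1|<|\Phi_2|$ outside $\overline G$, and $\Omega$ is a sector containing $\Delta_2\setminus\Delta_{1,2}$.
\end{enumerate}
\end{proposition}

The proof is in Subsection~\ref{s31}.

\subsection{The Szeg\H o function}

We identify $\RS$ with the $t$-sphere in such a way that the projection satisfies $z(t)=t+O(1)$ as $t\to\infty=\infty^{(0)}$.

\begin{proposition}\label{sz}
There is a unique function $S$, with holomorphic branches $S_k$ on the sheets $\RS_k$, that has the following properties.
\begin{enumerate}
\item[(a)] $S_{j\pm}=\pm(w_j/w_k)\,S_{k\mp}$ on $\delta_{j,k}$.
\item[(b)] $S_0(\infty)=1$, and $S$ has simple zeros at $\infty^{(1)},\infty^{(2)}$. Away from these two points and the ramification points, $S$ and $1/S$ are bounded.
\item[(c)] At a branch point $e$ where $\delta_{j,k}$ ends,
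\[
|S_k|\asymp|z-e|^{-\alpha/2-1/4},\qquad |S_j|\asymp|z-e|^{\alpha/2-1/4}.
\]
Here $\alpha$ is the exponent of $w_j$ at $e$ if $e\in A$, and $\alpha=0$ if $e=b^*$.
\end{enumerate}
It is given by
\begin{equation}\label{S}
S(t)=z'(t)^{-1/2}\exp\Biggl(\sum_{j=1}^2\frac1{2\pi i}\oint_{\partial\RS_j}\frac{\log w_j(z(s))}{s-t}\,ds\Biggr),
\end{equation}
where the root equals $1$ at infinity and is cut along the $-$ edge of $\gamma$ on $\RS_1$ and the $-$ edge of $\Delta_2$ on $\RS_2$.
\end{proposition}

The proof is in Subsection~\ref{s32}.

\subsection{Strong asymptotics}

Put $\Psi_k=S_k\Phi_k^{-n}$. We write $[\Psi]$ for $\Psi\cdot(1+O(1/n))$, and $X^\circ$ for $X\setminus(B\cup Z)$.

\begin{theorem}\label{main}
In each of the cases I--V the index $(n,n)$ is normal for all large $n$. For monic $P_n$, the following formulas hold uniformly on compact subsets of the indicated sets.
\begin{enumerate}
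\item The denominator satisfies
\[
P_n=\begin{cases}
[\Psi_0]&\text{on }\Cb\setminus(\delta_{1,0}\cup\Delta_2),\\
[\Psi_{0+}]+[\Psi_{0-}]&\text{on }(\delta_{1,0}\cup\Delta_2)^\circ .
\end{cases}
\]
\item The function $R_n^{(2)}$ satisfies
\[
R_n^{(2)}=\begin{cases}
[\Psi_2]&\text{on }\Cb\setminus(\Delta_2\cup E_2)\text{ and on each side of }\Delta_2^\circ,\\
[\Psi_{2+}]+[\Psi_{2-}]&\text{on }E_2^\circ .
\end{cases}
\]
\item The function $R_n^{(1)}$ satisfies
\[
R_n^{(1)}=\begin{cases}
[\Psi_1]&\text{on }\Cb\setminus(\delta_{1,0}\cup\overline G\cup\{b_1\})\text{ and on each side of }\delta_{1,0}^\circ,\\
m[\Psi_2]&\text{on }G^\circ,\\
[\Psi_1]+m[\Psi_2]&\text{on }E_1^\circ,\\
[\Psi_{1+}]=m[\Psi_{2-}]&\text{on }E_2^\circ .
\end{cases}
\]
On $\delta^*$ and $\Delta_{1,2}$ this refers to either boundary value, and at $c$ in case V to the limits from $G$. In case III the point $b_1$ need be excluded only if $f_1$ is unbounded there.
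\item Near a point of $Z$ we have $P_n=[Y_1]+[Y_2]+[Y_3]$. Here $Y_1,Y_2,Y_3$ are the analytic continuations of $\Psi_0$ from the three sectors formed by the cuts of $\RS_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts 1--3 are the theorems of \cite[Section 2.7]{AKV}. Our $\Phi$ is $C_0\Phi$ there, and
\[
S_0=\frac{F_0(\infty)}{F_0},\qquad S_j=-\frac{F_0(\infty)}{i\omega_jF_j}
\]
is the first row of the outer parametrix in \cite[Section 4.4]{AKV}. We have corrected the printed statement in three small ways. We keep the factor $i$, which is present in that parametrix but missing from the statement. In two-term formulas we attach the error to each term, since the sum can vanish. Finally, we exclude the points where the printed formulas cannot hold: the singular points of either side, and the points of $Z$, where a third term is as large as the other two. Part 4 gives the formula for $P_n$ at these last points.
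\end{remark}

\section{Proof of the geometrical results}\label{s3}

\subsection{Proof of Proposition \ref{geo}}\label{s31}

Put $H_k=\log|\Phi_k|$. Across a trajectory in $\delta_{j,k}$ the function $H_j-H_k$ continues harmonically as $H_k-H_j$. Hence its derivatives along the two normals pointing away from the cut are equal. Their common value $D$ is also the sum of the two normal derivatives of $H_j$. By the definition of a trajectory $D$ does not vanish, and (a) says that $D>0$.

The only cut of $\RS_1$ is the single trajectory $\gamma$, so $D$ has constant sign on it. Since $H_1=\log|z|+O(1)$ at infinity, Green's formula gives $\int_\gamma D\,|dz|=2\pi$. This proves (a) on $\gamma$. In cases I, III and V the same argument applies to $\Delta_2$ and $H_2$.

At a junction the three trajectories form six rays and six sectors. In each sector the order of the three moduli is constant, and the two bounding rays belong to different pairs of branches. So the rays on which the two smallest moduli agree alternate with those on which the two largest agree. In cases II and IV the cyclic order of the rays is
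\[
\widetilde\Delta_1,\quad\text{the prolongation of }\Delta_{1,2},\quad\widetilde\Delta_2,\quad E_2,\quad\Delta_{1,2},\quad E_1 .
\]
Thus the three cuts of $\RS_0$ are of the same kind. Suppose that the two largest moduli agreed on them. By (a) on $\widetilde\Delta_1$, the modulus $|\Phi_0|$ would be the middle one next to $\widetilde\Delta_1$. It would become the smallest after the next ray, and this contradicts $|\Phi_0|=|\Phi_2|$ on $\widetilde\Delta_2$.

Hence the two smallest moduli agree on the cuts of $\RS_0$, and $|\Phi_0|$ is the smallest next to $\widetilde\Delta_1$. It stays the smallest in all six sectors, because each of these cuts interchanges both the order and the labels. This proves (c). Every trajectory in $\Delta_2$ ends at a point of $Z$, so $D>0$ on $\Delta_2$, and (a) is complete.

By (a), $H_1-H_2$ is superharmonic in $G$; being bounded, it has a removable singularity at $b$ when $b\in G$. It is not harmonic, and it vanishes on $\partial G$. So it is positive in $G$. It changes sign across the trajectory $E_1$, which gives (b).

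In case V the function $H_1$ is harmonic near $c$. By (a), $H_2$ and $H_0$ are the maximum and the minimum of the other two local branches. Now $H_1$ is the largest branch in exactly two of the six sectors, and by (b) these form $G$ near $c$. It is the smallest in the two opposite sectors, which are separated by $\Delta_2\setminus\Delta_{1,2}$. This is (d). \qed

\subsection{Proof of Proposition \ref{sz}}\label{s32}

The quotient of two solutions is continuous across the cuts and bounded, so it is the constant $1$. It remains to check \eqref{S}. In that formula $\partial\RS_j$ has $\RS_j$ on its left, and $\log w_j$ is a continuous branch along the cuts of $\RS_j$.

The derivative $z'(t)$ has simple zeros at the four ramification points, double poles at $\infty^{(1)},\infty^{(2)}$, and the value $1$ at infinity. The two edges named in the proposition are arcs that join the ramification points in pairs. For $\Delta_2$ this uses the fact that $E_2$ is attached on its $+$ side. So the root is well defined and changes sign exactly across these edges. By the Sokhotski--Plemelj formula, the exponential is multiplied by $w_j$ on entering $\RS_j$ and divided by $w_j$ on leaving it. This gives (a).

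Away from the ramification points over $A$ the densities are holomorphic. The contours can therefore be deformed locally, and the integrals are bounded. This gives (b), and also (c) at $b^*$, since $|z'(t)|\asymp|z-e|^{1/2}$ at a ramification point over $e$.

Let $e\in A$ be an end of $\delta_{j,0}$, and let $L$ be a branch of $\log(z-e)$ in the slit disc. Consider the function equal to $\alpha L/2$ on $\RS_j$ and to $-\alpha L/2$ on $\RS_0$. Its jump across $\partial\RS_j$ is $\alpha(L_++L_-)/2$, which differs from $\log w_j$ by a function holomorphic at $e$. Hence it differs from the $j$th Cauchy integral by a bounded function, and (c) follows. \qed

\section{Asymptotic analysis of the Hermite--Pad\'e polynomials}\label{s4}

\subsection{A scalar function on the Riemann surface}

Let $P=P_n$ be any nonzero solution of \eqref{HP}. We write $Q_j,R_j$ for $Q_n^{(j)},R_n^{(j)}$, and $\ell$ for the coefficient of $z^{2n}$ in $P$, which is not yet known to be nonzero. Define
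\[
\psi_0=P,\qquad\psi_2=R_2,\qquad
\psi_1=\begin{cases}R_1&\text{outside }\overline G,\\ \rho:=R_1-mR_2&\text{in }G.\end{cases}
\]
By \eqref{Rjump}, $\rho$ has no jump on $\Delta_{1,2}$. Its singularity at $b$ is removable, so $\rho$ is holomorphic in $G$. The same relations now hold on each of the three cuts: with $v=w_j/w_k$, the function $\psi_k$ has no jump on $\delta_{j,k}$, and
\begin{equation}\label{jump}
\psi_{j+}-\psi_{j-}=v\psi_k,\qquad \Psi_{j\pm}=\pm v\Psi_{k\mp}.
\end{equation}
We study the function
\[
u:=\psi_k/\Psi_k\quad\text{on }\RS_k,\qquad k=0,1,2.
\]
It is holomorphic except on the edges of the cuts and on the copy of $E_1\cup\delta^*$ in $\RS_1$. By \eqref{HP} this includes the three points at infinity, and $u(\infty^{(0)})=\ell$.

Fix a small $\varepsilon>0$. Let $\RS^\varepsilon$ be the part of $\RS$ over $\{\operatorname{dist}(z,B)\ge\varepsilon\}$, and put
\[
M:=\sup_{\RS^\varepsilon}|u|,\qquad 0<M<\infty .
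\]
Pointwise statements about $u$ are made off the arcs where it jumps or where two branches of $\Phi$ have equal modulus. Constants and neighborhoods may depend on $\varepsilon$, but not on $n$ or $P$. Integrals over $\RS$ refer to spherical area.

By a \emph{remainder} we mean a finite sum of terms $\kappa(t)u(t')$, where $t'$ has the same projection as $t$ and
\begin{equation}\label{rem}
\kappa(t)=0\ \text{ unless }\ |\Phi(t)|<|\Phi(t')|,\qquad
\sup|\kappa|=O(1),\qquad \|\kappa\|_{L^1}=O(1/n).
\end{equation}
Every coefficient below is $O(|\Phi(t)/\Phi(t')|^n)$. Locally the ratio $\Phi(t)/\Phi(t')$ either has modulus bounded away from one or is a conformal coordinate $s$, because the level curves involved are trajectories. Since $|s|^n$ has integral $2\pi/(n+2)$ over the unit disc, only the first condition in \eqref{rem} has to be checked.

\begin{proposition}\label{loc}
Let $p$ lie over $B$ or in the interior of $\RS^\varepsilon$. There are a neighborhood $N_p$ of $p$ and a holomorphic function $g_p$ on $N_p$ such that
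\begin{equation}\label{star}
u=g_p+\text{remainder}+O(M/n)\qquad\text{on }N_p\cap\RS^\varepsilon .
\end{equation}
If $p$ lies over $e\in B$, then $N_p$ is a component of the preimage of $\{|z-e|<2\varepsilon\}$. Otherwise $N_p\subset\RS^\varepsilon$.
\end{proposition}

The next two subsections prove this proposition. For $p$ over $B$ we construct $g_p$ on a fixed neighborhood, and $\varepsilon$ is taken small enough for that neighborhood to contain $N_p$.

\subsection{Approximation away from the ramification points}\label{s42}

Here $g_p$ is obtained by analytic continuation, and the term $O(M/n)$ does not occur. We write $u_k=\psi_k/\Psi_k$.

\smallskip\noindent
(i) If $u$ is holomorphic at $p$, take $g_p=u$.

\smallskip\noindent
(ii) Let $p$ lie on the $\pm$ edge of $\delta_{j,k}$ in $\RS_j$, but not over $Z$. Let $g_p$ be the continuation of $u_j$ across this edge. By \eqref{jump}, on the adjacent part of $\RS_k$,
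\[
g_p=\frac{\psi_j\pm v\psi_k}{\pm v\Psi_k}=u_k\pm\frac{\Psi_j}{v\Psi_k}\,u_j .
\]
The last term is a remainder by Proposition~\ref{geo}(a).

\smallskip\noindent
(iii) Let $p\in\RS_1$ lie over $\delta^*\cap\Omega$. Take
\[
g_p=-\frac{Q_1}{\Psi_1}=u_1-f_1\frac{\Psi_0}{\Psi_1}\,u_0 .
\]
The last term is a remainder, since $|\Phi_1|<|\Phi_0|$ in $\Omega$ and $f_1$ is bounded away from $B$.

\smallskip\noindent
(iv) Let $p\in\RS_1$ lie over $E_1^\circ$. Let $g_p$ be the continuation of $\rho/\Psi_1$ from $G$. Outside $\overline G$,
\[
g_p=u_1-m\frac{\Psi_2}{\Psi_1}\,u_2,
\]
and Proposition~\ref{geo}(b) applies. At the point $c$ of case V the continuation of $\rho$ is still holomorphic, because by \eqref{Rjump} each $R_j$ continues from the $+$ side of $\Delta_j$ to a full neighborhood. It equals $R_1-mR_2$ except between $\delta^*$ and $\Delta_2$, where $\pm w_1P$ must be added. By Proposition~\ref{geo}(d) that region lies in $\Omega$, and both correction terms are remainders.

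\smallskip\noindent
(v) Let $p$ lie over a point of $Z$. Divide a small disc around this point into the five sectors of Figure~\ref{fig}. Sectors 1, 2, 3 lie on the $+$ side of $\Delta_1$, and sectors 2, 3 on the $+$ side of $\Delta_2$. Let $y_1$ be the continuation to the disc of $R_1/w_1$ from the $+$ side of $\Delta_1$. Let $y_2$ be that of $-R_2/w_2$ from the $-$ side of $\Delta_2$, and put $y_3=P-y_1-y_2$. With $x_k=\psi_k/w_k$, relation \eqref{Rjump} gives the following table. Its last column comes from Proposition~\ref{geo}.
\[
\begin{array}{c|l|l|l|c}
\text{sector}&y_1&y_2&y_3&\text{order of the moduli}\\\hline
1&x_1&-x_2&x_0-x_1+x_2&|\Phi_0|<|\Phi_1|,|\Phi_2|\\
2&x_1&x_0-x_2&x_2-x_1&|\Phi_0|<|\Phi_2|<|\Phi_1|\\
3&x_2+x_1&x_0-x_2&-x_1&|\Phi_0|<|\Phi_2|<|\Phi_1|\\
4&x_0+x_2+x_1&-x_2&-x_1&|\Phi_0|<|\Phi_2|<|\Phi_1|\\
5&x_0+x_1&-x_2&-x_1+x_2&|\Phi_0|<|\Phi_1|<|\Phi_2|
\end{array}
\]
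The indices of the first terms in a column are the sheets that, over the five sectors, form a neighborhood of one of the three points over the junction. Take the column $y_i$ that belongs to $p$, and replace each entry, with first term $\pm x_k$, by $\pm\Psi_k/w_k$. By \eqref{jump} these five pieces match across the arcs. They form a holomorphic, zero-free function $Y_i$ in the disc.

Put $g_p=y_i/Y_i$. The first term of each entry contributes $u$. Every later term belongs to a branch of larger modulus, so it contributes a remainder.

\subsection{Approximation near the ramification points}\label{s43}

Let $p$ be the ramification point over an end $e$ of $\delta_{j,k}$. Choose a local coordinate $\tau$ at $p$, with $\tau(\tilde t)=-\tau(t)$, in which the cut is the imaginary axis and the function \eqref{phi} is
\[
\phi=\tau\quad(e\in A),\qquad\qquad \phi=-\tfrac23\tau^3\quad(e=b^*).
\]
By Proposition~\ref{geo}(a), $\Re\tau>0$ on $\RS_k$. The function $\zeta=\tau^2$ is a conformal coordinate at $e$, and the cut is $\zeta\le0$. Powers of $\zeta$ are principal.

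We orient the cut towards $e$, which at most changes the sign of $v$ in \eqref{jump}. On the cut $v=\eta|\zeta|^\alpha$, where $\eta$ is holomorphic and zero-free at $e$ and $\alpha$ is as in Proposition~\ref{sz}. Near $e$ the function $\psi_k$ is holomorphic, and $\psi_j$ has the jump $v\psi_k$ across a contour $\Sigma$. If $e\in A$, then $\Sigma$ is the cut. If $e=b^*$, then $v=\eta$, and $\Sigma$ is the cut followed by $\delta^*$ in cases III and V, or by $E_1$ in case IV. This second part lies in the sector $|\arg\zeta|\le\pi/3$, since there $\Re\phi\le0$ on $\RS_k$.

We compare $(\psi_k,\psi_j)$ with two explicit pairs that have the same jump. For $e\in A$ put
\[
\chi_k^0=\sqrt{2\pi n}\;\zeta^{-\alpha/2}I_\alpha(n\sqrt\zeta),\qquad
\chi_j^0=\frac{i\eta}{\pi}\sqrt{2\pi n}\;\zeta^{\alpha/2}K_\alpha(n\sqrt\zeta).
\]
For $e=b^*$ put, with $\omega=e^{2\pi i/3}$,
\[
\chi_k^0=2\sqrt\pi\,n^{1/6}\Ai(n^{2/3}\zeta),\qquad
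\chi_j^0=\mp2\sqrt\pi\,n^{1/6}\eta\,\omega^{\mp1}\Ai(\omega^{\mp1}n^{2/3}\zeta)
\]
on the $\pm$ side of $\Sigma$. Obtain $(\chi_k^1,\chi_j^1)$ by applying $\partial/\partial n$ to the Bessel factors, or $-n^{-1}\partial/\partial\zeta$ to the Airy factors. For $\nu=0,1$ the function $\chi_k^\nu$ is holomorphic, $\chi_j^\nu=o(|z-e|^{-1})$, and
\[
\chi_{j+}^\nu-\chi_{j-}^\nu=v\chi_k^\nu\quad\text{on }\Sigma .
\]
The last relation follows from the identities \cite[\S\S9.2, 10.27]{DLMF}
\begin{equation}\label{conn}
\begin{gathered}
e^{\pi i\alpha/2}K_\alpha(iy)-e^{-\pi i\alpha/2}K_\alpha(-iy)=-\pi i\,e^{-\pi i\alpha/2}I_\alpha(iy),\qquad y>0,\\
\Ai(x)+\omega\Ai(\omega x)+\omega^{-1}\Ai(\omega^{-1}x)=0 .
\end{gathered}
\end{equation}

For these functions and their first derivatives ($\nu=0,1$) we have, as $x\to\infty$ \cite[\S\S9.7, 10.40]{DLMF},
\begin{equation}\label{asy}
\begin{aligned}
K_\alpha^{(\nu)}(x)&=(-1)^\nu\sqrt{\frac{\pi}{2x}}\,e^{-x}\bigl(1+O(1/x)\bigr),&&|\arg x|\le\tfrac\pi2,\\
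I_\alpha^{(\nu)}(x)&=\frac{e^x}{\sqrt{2\pi x}}\bigl(1+(-1)^\nu\kappa+O(1/x)\bigr),&&|\arg x|\le\tfrac\pi2,\\
\Ai^{(\nu)}(x)&=(-\sqrt x)^\nu\frac{e^{-\xi}}{2\sqrt\pi\,x^{1/4}}\bigl(1+(-1)^\nu\kappa+O(1/\xi)\bigr),&&|\arg x|\le\pi .
\end{aligned}
\end{equation}
In the second line $\kappa=\pm ie^{\pm\pi i\alpha-2x}$ for $\pm\arg x\ge0$. In the third, $\xi=\frac23x^{3/2}$, and $\kappa=\pm ie^{2\xi}$ for $\pm\arg x>2\pi/3$, while $\kappa=0$ otherwise.

Regard $\psi$ and $\chi^\nu$ as functions on the two sheets. Over the annulus $\varepsilon\le|z-e|<2\varepsilon$, formulas \eqref{asy} give at both kinds of branch point
\begin{equation}\label{model}
\chi^\nu=\tau^\nu\,Te^{n\phi}\bigl(1+(-1)^\nu\kappa+O(1/n)\bigr),\qquad
T=\begin{cases}\zeta^{-\alpha/2-1/4}&\text{on }\RS_k,\\ i\eta\,\zeta^{\alpha/2-1/4}&\text{on }\RS_j.\end{cases}
\end{equation}
Here $\kappa$ does not depend on $\nu$, vanishes unless $\Re\phi>0$, and is $O(|e^{-2n\phi}|)$. So it satisfies \eqref{rem} with $t'=\tilde t$.

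On the cut $T_{j\pm}=\pm vT_{k\mp}$. By Proposition~\ref{sz}(a),(c), the quotient $\sigma=S/T$ is therefore holomorphic and zero-free at $p$. The function $\Lambda=\Phi e^{\phi}$ is even in $\tau$, hence holomorphic in $z$. With $U=\sigma u$ we have
\begin{equation}\label{U}
\Lambda^n\psi=Te^{n\phi}\,U .
\end{equation}

Now form the Wronskians
\[
W_\nu=\frac{\Lambda^n}{i\eta}\bigl(\psi_k\chi_j^\nu-\psi_j\chi_k^\nu\bigr),\qquad\nu=0,1 .
\]
They have no jump on $\Sigma$ and are $o(|z-e|^{-1})$. Hence they are holomorphic in the whole disc. Insert \eqref{model} and \eqref{U}, and use $T_kT_j=i\eta/\sqrt\zeta$. With a tilde denoting the value at $\tilde t$, we obtain over the annulus
\begin{align*}
\tau W_0&=U(1+\tilde\kappa)-\tilde U(1+\kappa)+O(M/n),\\
-W_1&=U(1-\tilde\kappa)+\tilde U(1-\kappa)+O(M/n).
\end{align*}
We compute these for $t\in\RS_k$. They are unchanged when $t$ and $\tilde t$ are interchanged, so they hold on both sheets. Adding them shows that the holomorphic function
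\[
g_p:=\frac{\tau W_0-W_1}{2\sigma}
\]
equals $u-\kappa(\tilde\sigma/\sigma)\,\tilde u+O(M/n)$. This completes the proof of Proposition~\ref{loc}. \qed

\subsection{Liouville's theorem and the a priori bound}

\begin{lemma}\label{liou}
Let $N_1,\dots,N_r$ be an open cover of the sphere. Let $g_i$ be holomorphic in $N_i$, with $\|g_i-g_l\|_{L^1(N_i\cap N_l)}\le\theta$ for all $i,l$. Then there is a constant $\lambda$ such that $|g_i-\lambda|\le C\theta$ on every compact $K\subset N_i$, where $C$ depends only on the cover and on $K$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\{\varphi_i\}$ subordinate to the cover, with one member equal to $1$ near infinity. Put $g=\sum\varphi_ig_i$. On $N_l$ we have
\[
g-g_l=\sum_i(g_i-g_l)\varphi_i,\qquad \bar\partial g=\sum_i(g_i-g_l)\,\bar\partial\varphi_i .
\]
Both are $O(\theta)$ in $L^1$, and $\bar\partial g$ is supported in a fixed compact subset of $\mathbb C$. By the Cauchy--Pompeiu formula,
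\[
g(t)-g(\infty)=\frac1\pi\iint\frac{\bar\partial g(s)}{t-s}\,dA(s).
\]
The spherical $L^1$ norm of the kernel in $t$ is bounded uniformly in $s$. Hence, with $\lambda=g(\infty)$, we get $\|g-\lambda\|_{L^1}=O(\theta)$, and so $\|g_l-\lambda\|_{L^1(N_l)}=O(\theta)$. The mean value property gives the bound on $K$.
\end{proof}

Choose finitely many of the sets $N_p$ that cover $\RS$, including $N_{\infty^{(0)}}$ and all those with $p$ over $B$. The latter are pairwise disjoint, so all overlaps lie in $\RS^\varepsilon$. By \eqref{rem} and \eqref{star}, the lemma applies with $\theta=O(M/n)$. Evaluating at $\infty^{(0)}$, where $g_p=u=\ell$, we find
\begin{equation}\label{gp}
g_p=\ell+O(M/n)
\end{equation}
on compact subsets of the $N_p$. We fix such subsets that still cover $\RS$.

Let $t_1,t_2,t_3\in\RS^\varepsilon$ lie over the same $z$, with $|\Phi(t_1)|>|\Phi(t_2)|>|\Phi(t_3)|$. In \eqref{star} there is no remainder at $t_1$. The remainder at $t_2$ involves only $u(t_1)$, and the one at $t_3$ only $u(t_1)$ and $u(t_2)$. So \eqref{gp} bounds the three values in turn, and
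\[
M\le C\bigl(|\ell|+M/n\bigr).
\]
For $n\ge2C$ this gives $M\le2C|\ell|$. As $M>0$, every nonzero solution of \eqref{HP} has $\ell\ne0$. Thus the index $(n,n)$ is normal.

\subsection{Asymptotic formulas}

Take $P$ monic. Then $M=O(1)$. Since $\varepsilon$ is arbitrarily small and any one $N_p$ may be added to the cover, \eqref{gp} shows that
\[
g_p=1+O(1/n)\quad\text{in a neighborhood of each }p\in\RS .
\]
We read off Theorem~\ref{main} from the list in Subsection~\ref{s42}. Uniformity on compact sets follows by a finite covering.

By (i), $\psi_k=[\Psi_k]$ wherever $u$ is holomorphic. By (iii), the same holds for $\psi_1$ near $\delta^*\cap\Omega$, apart from $b_1$, because $u$ is bounded and $\Psi_0/\Psi_1$ is exponentially small. Near $b_1$ in case III we have $R_1=[\Psi_1]+f_1P$. The maximum principle for $P$ on a small disc shows that $P/\Psi_1$ is exponentially small there too.

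By (ii) and \eqref{jump}, on $\delta_{j,k}^\circ$,
\[
\psi_{j\pm}=[\Psi_{j\pm}],\qquad \psi_k=\frac{\psi_{j+}-\psi_{j-}}{v}=[\Psi_{k-}]+[\Psi_{k+}].
\]
This proves parts 1 and 2, and the first and last lines of part 3.

By (i) and (iv), $\rho=[\Psi_1]$ on $G\cup E_1^\circ$. So $R_1=\rho+mR_2=[\Psi_1]+m[\Psi_2]$ on $G^\circ\cup E_1^\circ$. On compact subsets of $G^\circ$ the first term is exponentially smaller than the second, by Proposition~\ref{geo}(b). This completes part 3.

Finally, (v) gives $y_i=[Y_i]$. We have $P=y_1+y_2+y_3$, and the table shows that each $Y_i$ equals $\Psi_0$ in one of the three sectors of $\RS_0$. This is part 4, and the theorem is proved. \qed

\begin{remark}
In \cite[Section 2.4]{AKV} the transitional position $b_1=b_2=b\in\partial\Omega$ is also listed under case III. The same proof covers it. The function $H=\frac12(H_0+H_2)-H_1$ is harmonic near $b$ and vanishes at $b$. With $\tau=\sqrt\zeta$ as in Subsection~\ref{s43}, we have near $b$
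\[
H_0-H_1=H-\Re\tau,\qquad H_2-H_1=H+\Re\tau,\qquad |H(\tau)-H(i\Im\tau)|\le\tfrac12\Re\tau,
\]
the last because $H$ is a smooth function of $\tau^2$. Since $\Omega$ accumulates at $b$ and $H$ is real analytic along $\Delta_2$, it follows that $H>0$ on $\Delta_2\setminus\{b\}$ near $b$. So the end of $\Delta_2$ lies in $\Omega$, and we let $\delta^*$ end along it. Moreover $H_2>H_1$ in a punctured neighborhood of $b$. At the point of $\RS_1$ over $b$ we may therefore take $g_p=(R_1-mR_2)/\Psi_1$, as in (iv). Nothing else changes.
\end{remark}

\section{Conclusion}

The strong asymptotics in all five cases rest on three facts.
\begin{enumerate}
\item When one of $\psi_0,\psi_1,\psi_2$ is continued across an arc, it changes only by terms of smaller size.
\item The Wronskian of two pairs with the same jump is holomorphic at a branch point.
\item On a sphere, holomorphic functions that almost agree on overlaps are almost constant.
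\end{enumerate}
Because the errors are measured against the function itself, one estimate gives both normality and the asymptotic formulas. Surfaces of higher genus, and critical configurations that need other local models, are not treated here.

\end{document}
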